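\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
\bf\large A UNIFORM PROOF OF THE HOMOGENEITY CRITERION FOR SMOOTH
PROJECTIVE SYMMETRIC VARIETIES WITH PICARD NUMBER ONE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ruzzi proved that a smooth projective symmetric variety $X$ with
Picard number one and open orbit $G/H$ fails to be homogeneous exactly
when the restricted root system is $A_2$ or $G_2$ and $H=G^\theta$. We
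give a short proof which uses neither the classification of these
varieties nor that of involutions. The closure in $X$ of a maximal
split torus is a projective space, a product of projective lines, or
the del Pezzo surface of degree six, and $X$ is homogeneous if and
only if this toric variety is.
\end{abstract}

{\small\textit{Keywords}: symmetric varieties, Fano varieties, toric
varieties.}

{\small Mathematics Subject Classification 2020: 14M27, 14M17, 14J45,
14M25.}

\bigskip

Fano manifolds with Picard number one are among the basic objects of
birational geometry. The best understood are the homogeneous ones, so
it is natural to ask when a large group of symmetries forces
homogeneity. For toric manifolds it always does. For horospherical
manifolds the exceptions were found by B.~Pasquier \cite{P}. For
symmetric varieties the question was settled in rank one by
D.~Akhiezer \cite{A} and in general by A.~Ruzzi.

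\begin{mainthm}[{\cite[Theorem 1]{Ru1}}]\label{main}
Let $\theta$ be an involution of a simply connected semisimple complex
group $G$, and let $G^\theta\subset H\subset N_G(G^\theta)$. Let $X$
be a smooth projective equivariant completion of $G/H$ with Picard
number one. The action of $\Aut(X)$ on $X$ fails to be transitive
precisely when the restricted root system is of type $A_2$ or $G_2$
and $H=G^\theta$.
\end{mainthm}

Ruzzi's proof, the only one known to us, starts from his
classification of these varieties by colored fans \cite{Ru2}. It then
goes through the list. Rank one is covered by Akhiezer's theorem, each
remaining homogeneous variety is identified with a flag variety, and
the six exceptions are detected by applying the Borel--Weil theorem to
the normal bundles of closed orbits. In \cite{Ru1} he asks why
exceptions occur only in rank two. We obtain Theorem~\ref{main} from
parts (2) and (3) of the following statement.

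\begin{mainthm}\label{toric}
Let $X$ be as in Theorem~\ref{main}, let $l$ be the rank of $G/H$, and
let $Y\subset X$ be the closure of the orbit of the base point under a
maximal split torus.
\begin{enumerate}
\item[(1)] The variety $Y$ is $\PP^l$, $(\PP^1)^l$, or the del Pezzo
surface of degree six.
\item[(2)] The group $\Aut(X)$ is transitive on $X$ in the first two
cases, and is not transitive in the third.
\item[(3)] The third case occurs if and only if the restricted root
system is of type $A_2$ or $G_2$ and $H=G^\theta$.
\end{enumerate}
\end{mainthm}

The argument is as follows. The toric variety $Y$ is a component of
the fixed locus of a reductive group. Hence it is smooth, and it is
homogeneous if $X$ is. Conversely, root vector fields on $Y$ extend to
$X$ by an explicit formula. Since the boundary of $X$ is irreducible,
the Weyl group permutes the rays of the fan of $Y$ transitively. The
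fan is then determined by one integer $c\geq-1$, and convexity gives
$c(l-1)<2$. The values $-1$ and $0$ give $\PP^l$ and $(\PP^1)^l$. For
$l\geq2$ the only other solution is $c=1$, $l=2$, which answers
Ruzzi's question. Beyond their basic structure, we use three classical
facts on symmetric spaces, stated in \S\ref{facts}. The projective
models and automorphism groups of the six exceptions
\cite[Theorems 2 and 3]{Ru1} are neither used nor reproved.

Several ingredients have precedents. The smoothness of a symmetric
variety was related to that of a torus closure in \cite{Ru2},
following work of L.~Renner and D.~Timashev on group embeddings.
Y.~Chen, B.~Fu and Q.~Li \cite{CFL} found the del Pezzo surface in
Ruzzi's models of type $A_2$, and used it as a fixed component to
prove rigidity. Lemmas~\ref{fan} and~\ref{orbits} are special cases of
standard embedding theory, and Proposition~\ref{three} belongs to the
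study of toric Fano varieties and root systems begun by
V.~Voskresenskii and A.~Klyachko \cite{VK}; we prove all three
directly. Vector fields on spherical varieties have been built from
Demazure roots in the affine case \cite{AA,AZ} and in the toroidal
case \cite{BHK,CR}; our $X$ is not toroidal when $l\geq2$. The case
$Y=(\PP^1)^l$ is analogous to the theorem of O.~Loos that a compact
symmetric space with cubic unit lattice is a real flag manifold
\cite{L,EHQ}. Our extension formula was suggested by the classical
fact that gradients of height functions on a real flag manifold come
from its larger transformation group \cite{DKV}.

Section~\ref{notation} collects the background. In
Section~\ref{closure} we determine $Y$. Section~\ref{homogeneous}
treats the first two cases of Theorem~\ref{toric}, and
Section~\ref{exceptional} treats the third.

\section{Notation and background}\label{notation}

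\subsection{First definitions}

For this subsection and the next, see \cite[\S\S1--2]{V} or
\cite[\S26]{T}. Put $K=G^\theta$, and let $\g=\kk\oplus\pp$ be the
decomposition of the Lie algebra of $G$ into eigenspaces of $\theta$.
The group $K$ is reductive and has finite index in its normalizer. So
$H$ is reductive with Lie algebra $\kk$, and $G/H$ is affine. Its
tangent space at the base point $x_0$ is the $H$-module
$\pp=\kk^\perp$.

Let $T^1$ be a maximal split torus, that is, a torus maximal among
those on which $\theta$ acts by inversion. Its centralizer in $\g$ is
$\mathfrak z_\kk(T^1)\oplus\mathfrak t^1$. A maximal torus
$T\supset T^1$ is $\theta$-stable, and $T=T^1(T\cap K)$. Choose a
Borel subgroup $B\supset T$ such that $\theta$ sends each positive
root either to itself or to a negative root. Then $Bx_0$ is open, so
$\g=\mathfrak b+\kk$. We set
\[
S=T^1x_0=Tx_0\cong T/(T\cap H),\qquad l=\dim S,\qquad
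Y=\overline S\subset X .
\]
Since $X$ is not a point, $l\geq1$.

\subsection{Restricted roots, functions and valuations}\label{facts}

Let $\Lambda$ be the lattice of characters of $T$ trivial on
$T\cap H$; the involution acts on it by $-1$. The Killing form gives a
scalar product $(\,,)$ on $\Lambda_\R$, rational on $\Lambda$. Let
$\Lambda^\vee\subset\Lambda_\R$ be the dual lattice.

The non-zero vectors $\beta-\theta\beta$, with $\beta$ a root of $G$,
form the \emph{restricted root system} $R$. It spans $\Lambda_\R$ and
may be non-reduced. Its positive roots are those coming from positive
$\beta$. Its Weyl group is $W=N_K(T^1)/Z_K(T^1)$, which acts on $S$.
We write $\alpha^\vee=2\alpha/(\alpha,\alpha)$, and $\Lambda^+$ for
the set of dominant elements of $\Lambda$. The three facts we need are
the following \cite[\S\S2.3--2.4]{V}, \cite[\S26]{T}.

\begin{enumerate}
\item[(F1)] We have $R\subset\Lambda$ and
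$\Z R^\vee\subset\Lambda^\vee$. The second inclusion is an equality if
and only if $H=K$.

\item[(F2)] (Cartan--Helgason.) For each $\lambda\in\Lambda$ there is
a unique $B$-eigenvector $f_\lambda\in\C(G/H)$ of weight $\lambda$
with $f_\lambda(x_0)=1$. Moreover
$\C[G/H]=\bigoplus_{\lambda\in\Lambda^+}V(\lambda)$, where
$V(\lambda)$ is a simple $G$-module with highest weight vector
$f_\lambda$.

\item[(F3)] Let $\nu$ be a $G$-invariant $\Z$-valued valuation of
$\C(G/H)$. Then the vector $u\in\Lambda^\vee$ defined by
$(\lambda,u)=\nu(f_\lambda)$ is antidominant.
\end{enumerate}

The restrictions $e^\lambda=f_\lambda|_S$ are the characters of the
torus $S$.

\begin{lem}\label{weights}
Let $\nu$ and $u$ be as in (F3).
\begin{enumerate}
\item[(a)] The space $\{f\in\C[G/H]:\nu(f)\geq k\}$ is the sum of the
$V(\lambda)$ with $(\lambda,u)\geq k$.
\item[(b)] If $e^\mu$ occurs in the restriction to $S$ of an element
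of $V(\lambda)$, then $(\mu,wu)\geq(\lambda,u)$ for all $w\in W$.
\end{enumerate}
\end{lem}

{\em Proof.} The space in (a) is a $G$-submodule, so it is the sum of
those $V(\lambda)$ for which it contains $f_\lambda$. The vectors
$\mu$ in (b) form a $W$-stable set of weights of $V(\lambda)$, so we
may take $w=1$. Now $\lambda-\mu$ is a sum of positive roots of $G$.
Applying $1-\theta$, we see that $2(\lambda-\mu)$ is a sum of positive
restricted roots. Hence $(\lambda-\mu,u)\leq0$. $\square$

\subsection{Toric varieties and fixed points}\label{standard}

We use the usual dictionary between toric varieties, fans and
polytopes \cite{CLS}, with the $e^\lambda$ as monomials. A vector
$u\in\Lambda^\vee$ gives a one-parameter subgroup $\gamma_u$ of $S$
and an invariant vector field $\partial_u$ on $S$:
\[
e^\lambda(\gamma_u(z))=z^{(\lambda,u)},\qquad
\partial_ue^\lambda=(\lambda,u)\,e^\lambda .
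\]
A \emph{Demazure root} of a smooth complete toric variety is a vector
$\mu\in\Lambda$ such that $(\mu,u)=-1$ for one primitive ray generator
$u$ and $(\mu,u')\geq0$ for all the others. The vector field
$\eta_\mu=e^\mu\partial_u$ is then regular on the whole variety
\cite{D}. On $\PP^l$ these are the fields $z_j\,\partial/\partial z_i$
with $i\neq j$, and on $(\PP^1)^l$ they are the corresponding fields
of the factors. In both cases they span every tangent space.

If a reductive group $M$ acts on a smooth variety $X$, then the fixed
locus $X^M$ is smooth, and its tangent space at $x$ is $(\TT_xX)^M$
\cite{I}.

\section{The closure of a maximal split torus}\label{closure}

From now on $X$ is as in Theorem~\ref{main}, and $D=X\setminus(G/H)$.

\subsection{Smoothness}

\begin{lem}\label{picard}
The boundary $D$ is an ample prime divisor, and $\g^H=0$.
\end{lem}

{\em Proof.} As $X$ is unirational, $\Pic X$ is finitely generated,
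and it has rank one. As $G/H$ is affine, $D$ is non-empty of pure
codimension one. A relation in $\Pic X$ between two components of $D$
would give a non-constant invertible function on $G$, and a semisimple
group has none. So $D$ is prime. It is ample because the Picard number
is one.

It follows that $\Pic(G/H)=\Pic X/\Z D$ is finite. The character group
of $H$ embeds in $\Pic(G/H)$, again because invertible functions on
$G$ are constant. Therefore the reductive group $H$ has finite center.
Finally, $\g^H$ lies in the Lie algebra of $N_G(K)$, which is that of
$H$. So $\g^H$ is the Lie algebra of the center of $H$. $\square$

\medskip

Let $M=Z_H(T^1)$. This group is reductive, since it contains
$Z_G(T^1)^\theta$ with finite index. It contains $T\cap H$ and fixes
$Y$ pointwise.

\begin{lem}\label{fixed}
The variety $Y$ is a connected component of $X^M$. In particular $Y$
is smooth, and $\TT_yY=(\TT_yX)^M$ for all $y\in Y$.
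\end{lem}

{\em Proof.} It is enough to show that $T^1$ acts trivially on $\g^M$.
Indeed, then $\pp^M=\mathfrak t^1$, so the component of $X^M$ through
$x_0$ is smooth of dimension $l$ and equals $Y$.

Suppose that the action is not trivial. The torus $T$ acts on $\g^M$
with weights in $\Lambda$. These weights are permuted by $W$, because
$N_K(T^1)$ normalizes $M$. Hence $\g^M$ contains a root space
$\g_\beta$ with $\beta\in\Lambda^+$.

We claim that $[\g_{\beta'},\g_\beta]=0$ for every positive root
$\beta'$ of $G$. If $\theta\beta'=\beta'$, this holds because
$\g_{\beta'}$ lies in the Lie algebra of $M$. Otherwise
$\alpha=\beta'-\theta\beta'$ is a positive restricted root, so
$(\alpha,\beta)\geq0$. Thus $\delta=2\beta+\alpha$ has positive scalar
product with both $\beta$ and $\alpha$. If the bracket were non-zero,
$\delta=(1-\theta)(\beta+\beta')$ would belong to $R$. But
\[
(\beta,\delta^\vee)=
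\frac{(2\beta,\delta)}{(2\beta,\delta)+(\alpha,\delta)}
\]
lies strictly between $0$ and $1$, contrary to (F1). This proves the
claim.

So $\g$ has a direct summand isomorphic to $V(\beta)\subset\C[G/H]$.
Evaluation at $x_0$ is a non-zero $H$-invariant linear form on
$V(\beta)$. Since $\g$ is self-dual, we get $\g^H\neq0$, which
contradicts Lemma~\ref{picard}. $\square$

\subsection{The fan and the orbits}

Let $v\in\Lambda^\vee$ be the vector attached by (F3) to the valuation
$\ord_D$. By Lemma~\ref{weights}(a), the values of $\ord_D$ on
non-zero elements of $\C[G/H]$ have the form $(\lambda,v)$. They
generate $\Z$, so $v$ is primitive. The same lemma gives
\[
E_m:=H^0(X,\mathcal O(mD))=
\bigoplus_{\lambda\in\Lambda^+,\ (\lambda,v)\geq-m}V(\lambda).
\]
Let $Q$ be the convex hull of $Wv$. All points of $Wv$ are vertices of
$Q$, since they lie on a sphere.

\begin{lem}\label{fan}
The origin is an interior point of $Q$, and the fan of $Y$ consists of
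the cones over the proper faces of $Q$.
\end{lem}

{\em Proof.} Consider the rational polyhedron
\[
P=\{\mu\in\Lambda_\R:(\mu,wv)\geq-1\text{ for all }w\in W\}.
\]
For $m>0$, the restriction of $E_m$ to $S$ is the span of the $e^\mu$
with $\mu\in mP\cap\Lambda$. Indeed, it lies in this span by
Lemma~\ref{weights}(b), it contains $e^\mu$ for each dominant
$\mu\in mP\cap\Lambda$, and it is $W$-stable. Since $E_m$ is
finite-dimensional, $P$ is bounded, so $0$ is interior to $Q$. Since
$D$ is ample, taking $m$ large and divisible shows that $Y$ is the
toric variety of the polytope $P$. The normal fan of $P$ is the fan
over the faces of $Q$. $\square$

\begin{lem}\label{orbits}
Every irreducible closed $G$-stable subset $Z\subset X$ contains a
point $y\in Y$ such that $By$ is dense in $Z$. In particular $Y$ meets
every $G$-orbit.
\end{lem}

{\em Proof.} If $Z=X$, take $y=x_0$. Otherwise the normalized blow-up
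of $X$ along $Z$ has a $G$-stable prime divisor mapping onto $Z$. Let
$\nu$ be its valuation, let $u$ be given by (F3), and put
$y=\lim_{z\to0}\gamma_u(z)\in Y$.

Take $m$ large, so that $E_m$ has no base points. Let $k$ be the least
value of $(\lambda,u)$ over the summands $V(\lambda)$ of $E_m$. Write
$E_m=E'\oplus E''$, where $E'$ collects the summands with
$(\lambda,u)=k$ and $E''$ the others. A section $f\in E_m$ vanishes on
$Z$ if and only if $\nu(f)$ exceeds the minimum of $\nu$ on $E_m$. By
Lemma~\ref{weights}(a), this means $f\in E''$.

In the same way, a section vanishes at $y$ if and only if the order of
$f(\gamma_u(z))$ at $z=0$ exceeds the minimum of these orders on
$E_m$. By Lemma~\ref{weights}(b), the order is at least $(\lambda,u)$
on $V(\lambda)$, and equality holds for $f_\lambda$. So all sections
in $E''$ vanish at $y$, whereas no $f_\lambda\in E'$ does.

For large $m$ the sections in $E''$ cut out $Z$, so $y\in Z$. Suppose
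that $By$ is not dense in $Z$. For large $m$, the $B$-module of
sections vanishing on $By$ is then strictly larger than $E''$. Its
intersection with $E'$ contains a $B$-eigenvector, hence some
$f_\lambda$. This is a contradiction. $\square$

\subsection{The three possibilities}

\begin{prop}\label{three}
The toric variety $Y$ is $\PP^l$, $(\PP^1)^l$, or the del Pezzo
surface of degree six.
\end{prop}

{\em Proof.} If $l=1$ then $Y=\PP^1$, so let $l\geq2$. Let $F$ be a
facet of $Q$, with outer normal $p$. By Lemmas~\ref{fixed}
and~\ref{fan}, its vertices $u_1,\dots,u_l$ form a basis of
$\Lambda^\vee$.

We first show that \emph{every permutation of $u_1,\dots,u_l$ is
induced by $W$}. For $\alpha\in R$, the inequality
$(s_\alpha u_i,p)\leq(u_i,p)$ says that $(\alpha,u_i)(\alpha,p)\geq0$.
So $u_i$ and $p$ lie in a common closed Weyl chamber. The stabilizer
$W_p$ is transitive on the closed chambers containing $p$, and each of
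them contains exactly one point of $Wv$. Hence $W_p$ is transitive on
the $u_i$. Moreover $W_p$ is generated by reflections $s_\alpha$, and
a reflection which permutes a basis acts on it as a transposition. A
transitive group generated by transpositions is the full symmetric
group.

Let $u_0,u_2,\dots,u_l$ be the vertices of the facet adjacent to $F$
along $u_2,\dots,u_l$. They also form a basis, so $u_0+u_1$ is an
integral combination of $u_2,\dots,u_l$. The elements of $W_p$ fixing
$u_1$ preserve this second facet, so they fix $u_0$. Therefore
\begin{equation}\label{wall}
u_0+u_1=c\,\tau,\qquad\text{where }\tau=u_2+\dots+u_l
\text{ and }c\in\Z .
\end{equation}
By the symmetry of $F$, the integer $c$ is the same for all facets
adjacent to $F$. Relation (\ref{wall}) is also symmetric in the two
facets. Any two facets are joined by a chain of adjacent ones, so
(\ref{wall}) holds throughout $Q$ with the same $c$. Consequently $l$
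and $c$ determine the fan up to isomorphism.

The linear form which equals $1$ on $F$ is less than $1$ at $u_0$.
This gives
\[
c\,(l-1)<2 .
\]
By symmetry, the $l$ numbers $(u_1+\tau,u_i)$, $1\leq i\leq l$, are
equal. Their sum is $(u_1+\tau,u_1+\tau)$, so they are positive, and
$(u_1+\tau,\tau)>0$. Likewise $(u_0+\tau,\tau)>0$. Adding these
inequalities gives $(c+2)(\tau,\tau)>0$, so $c\geq-1$.

Thus $c=-1$, or $c=0$, or $c=1$ and $l=2$. With these values,
(\ref{wall}) is satisfied by the fans of $\PP^l$, of $(\PP^1)^l$, and
of the del Pezzo surface of degree six, respectively. $\square$

\medskip

For example, $Y=\PP^l$ for the completion of $PGL_{l+1}$ by the
projective space of matrices, and $Y=(\PP^1)^l$ for the Grassmannian
of $l$-planes in $\C^n$ under $SO_n$, where $n>2l$.

\section{Homogeneous varieties}\label{homogeneous}

\begin{lem}\label{lift}
For every Demazure root $\mu$ of $Y$, there is a regular vector field
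on $X$ which coincides with $\eta_\mu$ along $Y$.
\end{lem}

{\em Proof.} The group $N_K(T^1)$ acts on $X$ and permutes the fields
$\eta_\mu$ through $W$, so we may assume that $\mu$ is dominant. Let
$u$ be the ray generator with $(\mu,u)=-1$, and let $\kappa\in\Lambda$
be a positive integral multiple of $u$. It suffices to extend
$e^\mu\partial_\kappa$. The Killing form on $\pp$ gives a
$G$-equivariant isomorphism between the tangent and cotangent bundles
of $G/H$. Let $\xi$ be the rational vector field corresponding to
\[
\omega=f_\mu\,\frac{df_\kappa}{f_\kappa}.
\]
It is a $B$-eigenvector of weight $\mu$.

\emph{The field $\xi$ is regular on $G/H$.} Since $\mu$ determines
$u$, every reflection in $W$ which fixes $\mu$ fixes $u$. In other
words, a restricted root orthogonal to $\mu$ is orthogonal to
$\kappa$. So both $n\mu\pm\kappa$ are dominant for large $n$. The
functions $f_{n\mu\pm\kappa}$ are then regular on $G/H$, with product
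$f_\mu^{2n}$. Hence $f_\kappa=f_{n\mu+\kappa}/f_\mu^n$ is invertible
wherever $f_\mu\neq0$. A logarithmic differential has at most simple
poles, so $\omega$ is regular on $G/H$.

\emph{The field $\xi$ equals $e^\mu\partial_\kappa$ along $S$.} Both
are $T$-eigenvectors of weight $\mu$, so it is enough to compare them
at $x_0$. Regard $\omega(x_0)$ as a linear form on
$\g=\mathfrak b+\kk$. It vanishes on $\kk$, and it equals $-d\kappa$
on $\mathfrak b$ because $f_\kappa(bx_0)=\kappa(b)^{-1}$. Let
$h\in\mathfrak t$ be dual to $-d\kappa$ under the Killing form. Since
$\theta\kappa=-\kappa$, we have $h\in\mathfrak t^1\subset\pp$. Thus
$h$ is orthogonal to $\kk$ and to $[\mathfrak b,\mathfrak b]$, and so
it represents $\omega(x_0)$. Therefore $\xi(x_0)=h\cdot x_0$. This
vector is tangent to $S$ and sends $e^\lambda$ to
$-d\lambda(h)=(\lambda,\kappa)$, as required.

\emph{The field $\xi$ is regular on $X$.} Suppose that it has a pole
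of order $k>0$ along $D$. Let $s$ be the canonical section of
$\mathcal O(D)$, which is $G$-invariant. Then $s^k\xi$ is a
$B$-eigenvector in $H^0(X,\TT_X(kD))$ which does not vanish
identically on $D$. Along $Y$ it equals $s^ke^\mu\partial_\kappa$. As
$e^\mu\partial_\kappa$ is regular on $Y$, it vanishes on $Y\cap D$,
and hence on $B(Y\cap D)$. This set is dense in $D$ by
Lemma~\ref{orbits}, a contradiction. $\square$

\begin{prop}\label{transitive}
If $Y$ is $\PP^l$ or $(\PP^1)^l$, then $\Aut(X)$ is transitive on $X$.
\end{prop}

{\em Proof.} Since $X$ is projective, the fields of Lemma~\ref{lift}
integrate to one-parameter groups of automorphisms of $X$, and these
preserve $Y$. The fields $\eta_\mu$ span every tangent space of $Y$
(\S\ref{standard}). So the group generated by these automorphisms has
only open orbits in $Y$, and is transitive on $Y$. By
Lemma~\ref{orbits}, $X=GY$. $\square$

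\section{Restricted root system of type $A_2$ or $G_2$}
\label{exceptional}

\begin{prop}\label{nottransitive}
If $Y$ is the del Pezzo surface of degree six, then $\Aut(X)$ is not
transitive on $X$.
\end{prop}

{\em Proof.} The group $\Aut(X)$ is algebraic, because it preserves an
ample class. If it were transitive, $\TT_X$ would be globally
generated. By Lemma~\ref{fixed}, projection onto the $M$-invariants is
a surjection of vector bundles $\TT_X|_Y\to\TT_Y$. So $\TT_Y$ would be
globally generated, and so would the normal bundle of every smooth
curve in $Y$. But $Y$ contains $(-1)$-curves. $\square$

\begin{prop}\label{hexagon}
The variety $Y$ is the del Pezzo surface of degree six if and only if
$R$ is of type $A_2$ or $G_2$ and $H=K$.
\end{prop}

{\em Proof.} Suppose that $Y$ is this surface. Then $l=2$ and $Wv$ has
six elements, so $3$ divides $|W|$. The only root systems of rank two
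with this property, reduced or not, are $A_2$ and $G_2$. In the
notation of the proof of Proposition~\ref{three}, some reflection
$s_\alpha$ exchanges $u_1$ and $u_2$. Relation (\ref{wall}) with $c=1$
gives
\[
u_0=u_2-s_\alpha u_2=(\alpha,u_2)\,\alpha^\vee\in\Z R^\vee .
\]
The orbit $Wu_0=Wv$ generates $\Lambda^\vee$. Hence
$\Lambda^\vee=\Z R^\vee$, and $H=K$ by (F1).

Conversely, suppose that $R$ is of type $A_2$ or $G_2$ and that $H=K$.
Then $W$ has order $6$ or $12$ and acts faithfully on the fan of $Y$.
This excludes $\PP^1\times\PP^1$, whose fan has $8$ automorphisms. If
$Y$ were $\PP^2$, sending its three ray generators to $1$ would define
a $W$-invariant surjection $\Lambda^\vee\to\Z/3\Z$. Every coroot would
lie in the kernel, because $s_\alpha\alpha^\vee=-\alpha^\vee$. But the
coroots generate $\Lambda^\vee$ by (F1). By Proposition~\ref{three},
only the del Pezzo surface remains. $\square$

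\medskip

{\em Proof of Theorems~\ref{main} and~\ref{toric}.} Part (1) of
Theorem~\ref{toric} is Proposition~\ref{three}. Part (2) consists of
Propositions~\ref{transitive} and~\ref{nottransitive}, and part (3) is
Proposition~\ref{hexagon}. Theorem~\ref{main} follows from (2) and
(3). $\square$

\end{document}
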